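\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\kk}{\varkappa}
\newcommand{\Ups}{\Upsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}

\title{Permutations in binary trees and split trees:\\ a short martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Label a rooted tree at random and count the occurrences of a fixed permutation along chains of ancestors. Albert, Holmgren, Johansson and Skerman found the asymptotics of the cumulants of this count for complete binary trees and, with high probability, for random split trees. Their proof goes through estimates for the number of embeddings of acyclic digraphs.

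We give a short proof of both results which needs no such estimates. When the labels are revealed from the root downwards, the centred count splits into a sum of independent variables, whose cumulants are exactly the claimed main terms, and a martingale with small increments. All that is required of the tree is one bound on its subtree sizes. The proof also gives a rate of convergence.
\end{abstract}

\section{Introduction and statement of results}

This paper gives a new proof of the two main results of Albert, Holmgren, Johansson and Skerman~\cite{AHJS}, stated below as Theorems~\ref{thm.binary} and~\ref{thm.split}. We deduce both from Theorem~\ref{thm.general}, which concerns a single fixed tree. Apart from textbook probability, the only result we quote is the Azuma--Hoeffding inequality. Results of~\cite{AHJS} are numbered as in its arXiv version, and \emph{whp} means with probability tending to one as $n\to\infty$.

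\subsection{Patterns in labelled trees}

It is convenient to treat node labellings and ball labellings together. Fix integers $b\ge2$ and $1\le s_0\le s$. By a \emph{tree with $n$ balls} we mean a finite rooted tree $T$ whose nodes hold $n$ balls in total, in which every node has at most $b$ children, every internal node holds exactly $s_0$ balls, and every leaf holds between $1$ and $s$ balls. Ordinary trees are the case $s_0=s=1$, where we identify each node with its ball.

For balls $u$ and $v$, write $u<v$ if the node holding $u$ is a proper ancestor of the node holding $v$, and write $u\le v$ if $u<v$ or $u=v$. In particular, distinct balls in one node are incomparable. Put
\[
d(v)=|\{u:u<v\}|,\qquad n_v=|\{u:u\ge v\}|,\qquad
c(v_1,\dots,v_r)=|\{u:u\le v_1,\dots,u\le v_r\}|.
\]
Thus $d(v)$ is $s_0$ times the depth of the node holding $v$.

Fix a permutation $\alpha=\alpha_1\ldots\alpha_k$ with $k\ge2$. A \emph{chain} is a sequence of $k$ balls $u_1<\dots<u_k$, and it \emph{starts} at $u_1$. Give the balls the labels $1,\dots,n$ in uniformly random order, and let $R(\alpha,T)$ be the number of chains whose labels, read from $u_1$ to $u_k$, are in the same relative order as $\alpha$.

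The $r$-th cumulant of a bounded random variable $X$ is
\begin{equation}\label{eq.cumulant}
\kk_r(X)=\sum_{\tau}(-1)^{|\tau|-1}(|\tau|-1)!\prod_{B\in\tau}\E X^{|B|},
\end{equation}
where $\tau$ runs over the set partitions of $\{1,\dots,r\}$; see~\cite[Section 6.1]{JLR}. Cumulants add over independent summands, satisfy $\kk_r(aX)=a^r\kk_r(X)$, and for $r\ge2$ are unchanged by adding a constant to $X$.

Cai, Holmgren, Janson, Johansson and Skerman~\cite{Cai} computed the cumulants of the number of inversions $R(21,T)$ exactly, for every ordinary tree. For longer permutations, the answer in~\cite{AHJS} is expressed through the tree parameter
\begin{equation}\label{eq.upsilon}
\Ups_r^k(T)=\sum_{v_1,\dots,v_r}c(v_1,\dots,v_r)\prod_{i=1}^r\binom{d(v_i)}{k-2},
\end{equation}
summed over all ordered $r$-tuples of balls, and the constant
\begin{equation}\label{eq.D}
D_{\alpha,r}=\sum_{\tau}(-1)^{|\tau|-1}(|\tau|-1)!\prod_{B\in\tau}a_{|B|},
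\qquad
a_\ell=\frac{((\alpha_1-1)\ell)!\,((k-\alpha_1)\ell)!}{\big((\alpha_1-1)!\,(k-\alpha_1)!\big)^{\ell}\,((k-1)\ell+1)!}.
\end{equation}

\subsection{Complete binary trees}

Our first statement is \cite[Theorem 1.3]{AHJS}, with its error term $o(\Ups_r^k(T_n))$ made explicit. The last level of the tree may be only partly filled.

\begin{theorem}\label{thm.binary}
Let $T_n$ be the complete binary tree on $n$ nodes. For every fixed permutation $\alpha$ of length $k\ge2$ and every fixed $r\ge2$,
\[
\kk_r(R(\alpha,T_n))=D_{\alpha,r}\Ups_r^k(T_n)+O\big(\Ups_r^k(T_n)/\ln n\big).
\]
\end{theorem}

\subsection{Split trees}

Split trees were introduced by Devroye~\cite{Devroye}. Besides $b,s_0,s$, their parameters are an integer $s_1$ with $0\le bs_1\le s+1-s_0$ and a random probability vector $\VV=(V_1,\dots,V_b)$. As in~\cite{AHJS}, we assume that $s_0\ge1$ and $\pr(\exists i:V_i=1)<1$.

We use the recursive description of the model. The root of the infinite $b$-ary tree receives $n$ balls. A node which receives $m\le s$ balls keeps them all. A node which receives $m>s$ balls keeps $s_0$ of them and draws an independent copy of $\VV$. Given that copy, the numbers of balls it passes to its children are distributed as
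\begin{equation}\label{eq.split}
(s_1,\dots,s_1)+\mathrm{Mult}(m-s_0-bs_1;V_1,\dots,V_b).
\end{equation}
The split tree $T_n$ consists of the nodes which receive at least one ball. It is a tree with $n$ balls in the sense above.

The second statement is \cite[Theorem 1.6]{AHJS}. The cumulants are taken over the labelling, with the tree held fixed.

\begin{theorem}\label{thm.split}
Let $T_n$ be a split tree with $n$ balls. There are events $\mathcal{E}_n$, determined by $T_n$ and holding whp, on which
\[
\kk_r(R(\alpha,T_n))=D_{\alpha,r}\Ups_r^k(T_n)+o\big(\Ups_r^k(T_n)\big)
\]
for every fixed permutation $\alpha$ of length $k\ge2$ and every fixed $r\ge2$.
\end{theorem}

\begin{rem}
In~\cite{AHJS}, formula~\eqref{eq.upsilon} is written for ordinary trees and then applied to split trees. We let $c$ and $d$ count balls, which matches the identification of $\Ups_r^k$ with a count of embeddings into the balls in \cite[Lemma 4.2]{AHJS}. Remark~\ref{rem.nodes} gives the conversion if $c$ and $d$ count nodes instead.
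\end{rem}

\subsection{Trees with decaying subtree sizes}

As in~\cite{AHJS}, we isolate one property shared by the two classes of trees. There the property is a two-sided estimate for the number of embeddings of every acyclic digraph. Here it is an upper bound for the single sum
\[
W_\lambda(T)=\sum_v\lambda^{d(v)}n_v^2 .
\]

\begin{theorem}\label{thm.general}
Fix $\lambda>1$, a permutation $\alpha$ of length $k\ge2$, and $r\ge2$. Let $T$ be a tree with $n$ balls such that
\begin{equation}\label{eq.hyp}
W_\lambda(T)\le Kn^2\qquad\text{for some }K\text{ with }1\le K\le n.
\end{equation}
Then, for $n$ large,
\[
\kk_r(R(\alpha,T))=D_{\alpha,r}\Ups_r^k(T)+O\Big(\frac{K^{r/2}}{\ln n}\,\Ups_r^k(T)\Big).
\]
\end{theorem}

Throughout, implied constants and the meaning of `large' depend only on $b,s_0,s,\lambda,k,r$, and for split trees on the parameters of the model. They never depend on $K$ or $T$.

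\begin{rem}
The proof in~\cite{AHJS} expands $\kk_r$ into mixed cumulants indexed by digraphs made of $r$ fused paths, and shows that the star dominates. For split trees it also uses depth estimates from~\cite{Holmgren}. We use none of these steps, and we do not reprove the embedding theorems of~\cite{AHJS}, which have their own interest.

Our starting point is closer to~\cite{Cai}, where $R(21,T)$ is written exactly as a sum of independent variables. We show that an approximate representation of this kind holds for every $\alpha$. Replacing the labels by independent uniform variables and conditioning on one of them is Hoeffding's projection method~\cite{Hoeffding48}, which Janson, Nakamura and Zeilberger~\cite{JNZ} applied to patterns in random permutations. Identity~\eqref{eq.powersum} is a weighted form of an identity in \cite[Section 2]{Cai}, and the geometric decay in Lemma~\ref{lem.split} is a counterpart of \cite[Lemma 3.4]{AHJS}. The step which shortens the proof is Proposition~\ref{prop.martingale}, where the order of revealing the labels separates the main term from the error.
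\end{rem}

\section{Subtree sizes in complete binary trees and split trees}

We first bound $W_\lambda$ for our two classes of trees.

\begin{lem}\label{lem.binary}
The complete binary tree on $n$ nodes satisfies $W_{3/2}(T_n)\le16n^2$.
\end{lem}

\begin{proof}
If the height is $m$, then $n\ge2^m$. There are at most $2^j$ nodes $v$ at depth $j$, and each has $n_v\le2^{m+1-j}\le2^{1-j}n$. Hence $W_{3/2}(T_n)\le4n^2\sum_{j\ge0}(3/4)^j=16n^2$.
\end{proof}

\begin{lem}\label{lem.split}
For each split tree model there is $\lambda>1$ such that $\E W_\lambda(T_n)=O(n^2)$.
\end{lem}

\begin{proof}
Suppose that a node receives $m\ge1$ balls and passes $M_1,\dots,M_b$ of them to its children, and put $q_m=\E\sum_i(M_i/m)^2$. The node keeps at least one ball, so $q_m\le(1-1/m)^2<1$. By~\eqref{eq.split}, the law of large numbers (applied conditionally on $\VV$) and bounded convergence,
\[
\lim_{m\to\infty}q_m=\E\sum_iV_i^2<1,
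\]
where the inequality holds because $\pr(\exists i:V_i=1)<1$. Therefore $q=\sup_mq_m<1$.

Let $N_x$ be the number of balls received by the node $x$. Induction on $j$ gives
\[
\E\sum_{x\text{ at depth }j}N_x^2\le q^jn^2 .
\]
A node $x$ at depth $j$ holds at most $s$ balls $v$, each with $d(v)=s_0j$ and $n_v\le N_x$. Choosing $\lambda>1$ with $\lambda^{s_0}q<1$, we get $\E W_\lambda(T_n)\le sn^2\sum_{j\ge0}(\lambda^{s_0}q)^j=O(n^2)$.
\end{proof}

\section{Counting the chains through a ball}

From now on $T$ is a fixed tree with $n>s$ balls, and $h=\max_vd(v)\ge1$. Give each ball the weight
\[
y_v=\sum_{u\ge v}\binom{d(u)}{k-2}.
\]
Writing $c(v_1,\dots,v_r)=\sum_v\mathbf{1}[v\le v_1,\dots,v\le v_r]$ in~\eqref{eq.upsilon} and summing over $v$ last gives
\begin{equation}\label{eq.powersum}
\Ups_r^k(T)=\sum_vy_v^r .
\end{equation}
Let $w_v$ be the number of chains which start at $v$, and $z_v$ the number of chains which contain $v$ but do not start there. Near the root, $w_v$ is close to $y_v$ and $z_v$ is small in comparison. We measure both errors by
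\[
e_v=|y_v-w_v|+z_v .
\]

\begin{lem}\label{lem.chains}
Every ball $v$ satisfies $e_v\le2\,(d(v)+s_0)(n_v+h)\,h^{k-3}$.
\end{lem}

\begin{proof}
The weight $y_v$ counts pairs $(u,S)$ in which $u\ge v$ and $S$ is a set of $k-2$ balls $t<u$. The map sending a chain $v<u_2<\dots<u_k$ to the pair $(u_k,\{u_2,\dots,u_{k-1}\})$ is injective. Every pair outside its image is of one of the following types.
\begin{itemize}
\item[(i)] $u=v$. There are at most $h^{k-2}$ such pairs.
\item[(ii)] $u>v$, and $S$ contains one of the $d(v)+s_0$ balls held by the node of $v$ or its ancestors. There are at most $n_v(d(v)+s_0)h^{k-3}$ such pairs, and none if $k=2$.
\item[(iii)] $S$ contains two balls of the same node. There are at most $n_v\cdot hs_0\cdot h^{k-4}$ such pairs, and none if $k\le3$.
\end{itemize}
So $0\le y_v-w_v\le h^{k-2}+(d(v)+2s_0)n_vh^{k-3}$.

A chain counted by $z_v$ has at most $d(v)$ possible first balls. If $v$ is its last ball, there are at most $h^{k-2}$ choices for the others. If not, then $k\ge3$, and there are at most $n_v$ choices for the last ball and then at most $h^{k-3}$ for the rest. So $z_v\le d(v)(h^{k-2}+n_vh^{k-3})$. Adding the two bounds proves the lemma.
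\end{proof}

Under~\eqref{eq.hyp}, the errors $e_v$ are in total smaller than the weights $y_v$ by a logarithmic factor.

\begin{lem}\label{lem.sizes}
Assume~\eqref{eq.hyp} and put $\sigma=n(\ln n)^{k-2}$. For $n$ large, $h=\Theta(\ln n)$ and
\[
\Ups_r^k(T)=\Omega(\sigma^r),\qquad
\sum_vy_v^2=O(K\sigma^2),\qquad
\sum_ve_v^2=O\Big(\frac{K\sigma^2}{(\ln n)^2}\Big).
\]
\end{lem}

\begin{proof}
Since $\lambda^h\le W_\lambda(T)\le n^3$, we have $h=O(\ln n)$. The nodes of depth at most $\frac12\log_bn$ hold at most $2s\sqrt n$ balls, so at least $n/2$ balls $u$ have $d(u)>\frac12\log_bn$. This shows that $h=\Omega(\ln n)$, and that any ball $\rho$ in the root has $y_\rho=\Omega(\sigma)$. The first estimate now follows from~\eqref{eq.powersum}.

The second follows from $y_v\le n_vh^{k-2}$ and $\sum_vn_v^2\le W_\lambda(T)$. For the third, use Lemma~\ref{lem.chains} together with $(d(v)+s_0)^2=O(\lambda^{d(v)})$:
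\[
\sum_ve_v^2=O\Big(h^{2k-6}\big(W_\lambda(T)+nh^4\big)\Big)=O\big(Kn^2(\ln n)^{2k-6}\big).\qedhere
\]
\end{proof}

\section{Labelling from the root downwards}

Let $(U_v)$ be independent uniform variables on $[0,1]$, one for each ball. Their ranks form a uniformly random labelling, so we may compute $R=R(\alpha,T)$ with the $U_v$ as labels.

Suppose that the first ball of a chain has label $x$. The chain is an occurrence of $\alpha$ exactly when a prescribed set of $\alpha_1-1$ of its other labels lies below $x$, the remaining $k-\alpha_1$ lie above $x$, and each of these two groups is in a prescribed order. This has probability
\[
f(x)=\frac{x^{\alpha_1-1}(1-x)^{k-\alpha_1}}{(\alpha_1-1)!\,(k-\alpha_1)!}.
\]
The beta integral gives $\int_0^1f(x)^\ell\,dx=a_\ell$. Comparing~\eqref{eq.D} with~\eqref{eq.cumulant}, we see that $D_{\alpha,r}=\kk_r(f(U))$ for $U$ uniform on $[0,1]$.

Put $g=f-1/k!$, so that $\E g(U)=0$ and $|g|\le1$, and define
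\[
L=\sum_vy_v\,g(U_v).
\]
The summands are independent, so~\eqref{eq.powersum} gives the exact formula
\begin{equation}\label{eq.L}
\kk_r(L)=D_{\alpha,r}\Ups_r^k(T)\qquad(r\ge2).
\end{equation}

It remains to compare $R$ with $L$. The Azuma--Hoeffding inequality~\cite{Azuma,Hoeffding63} states that martingale differences $\xi_1,\dots,\xi_n$ with $|\xi_i|\le c_i$, for constants $c_i$ not all zero, satisfy
\[
\pr\Big(\Big|\sum_i\xi_i\Big|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2\sum_ic_i^2}\Big)\qquad(t>0).
\]
Write $\|X\|_r=(\E|X|^r)^{1/r}$. Integrating against $rt^{r-1}\,dt$ gives a constant $C_r$, depending only on $r$, with
\begin{equation}\label{eq.azuma}
\Big\|\sum_i\xi_i\Big\|_r\le C_r\Big(\sum_ic_i^2\Big)^{1/2}.
\end{equation}

\begin{prop}\label{prop.martingale}
For every $r\ge2$,
\[
\|L\|_r\le C_r\Big(\sum_vy_v^2\Big)^{1/2}
\qquad\text{and}\qquad
\|R-\E R-L\|_r\le C_r\Big(\sum_ve_v^2\Big)^{1/2}.
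\]
\end{prop}

\begin{proof}
The first bound is~\eqref{eq.azuma} for the independent summands of $L$.

For the second, list the balls as $v_1,\dots,v_n$ with $d(v_1)\le\dots\le d(v_n)$. Let $\FF_i$ be generated by $U_{v_1},\dots,U_{v_i}$, and put $\Delta_i=\E[R\mid\FF_i]-\E[R\mid\FF_{i-1}]$. Each chain contributes to $\Delta_i$ the change, on revealing $U_{v_i}$, in its conditional probability of being an occurrence of $\alpha$. There are three cases.
\begin{itemize}
\item A chain which does not contain $v_i$ contributes $0$, by independence.
\item A chain which starts at $v_i$ has no label revealed earlier, because its other balls are deeper than $v_i$. Its conditional probability moves from $1/k!$ to $f(U_{v_i})$, so it contributes exactly $g(U_{v_i})$.
\item Each of the other $z_{v_i}$ chains contributes at most $1$ in absolute value.
\end{itemize}
Hence $|\Delta_i-w_{v_i}g(U_{v_i})|\le z_{v_i}$. Since $|g|\le1$, the variables
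\[
\xi_i=\Delta_i-y_{v_i}g(U_{v_i})
\]
satisfy $|\xi_i|\le e_{v_i}$. They are martingale differences for $(\FF_i)$, because both terms on the right are, and their sum is $R-\E R-L$. Now apply~\eqref{eq.azuma}.
\end{proof}

\section{Cumulants}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
Put $X=R-\E R$. By Proposition~\ref{prop.martingale} and Lemma~\ref{lem.sizes},
\[
\|X-L\|_r=O\big(\sqrt K\,\sigma/\ln n\big)
\qquad\text{and}\qquad
A:=\max\{\|X\|_r,\|L\|_r\}=O\big(\sqrt K\,\sigma\big).
\]
For $1\le j\le r$, H\"older's inequality shows that $|\E X^j|$ and $|\E L^j|$ are at most $A^j$, and that $|\E X^j-\E L^j|\le jA^{j-1}\|X-L\|_r$. In each product in~\eqref{eq.cumulant} the exponents sum to $r$. Replacing the factors one at a time therefore gives
\[
|\kk_r(X)-\kk_r(L)|=O\big(A^{r-1}\|X-L\|_r\big)=O\big(K^{r/2}\sigma^r/\ln n\big).
\]
Here $\kk_r(X)=\kk_r(R)$ as $r\ge2$, and $\kk_r(L)=D_{\alpha,r}\Ups_r^k(T)$ by~\eqref{eq.L}. Finally, $\sigma^r=O(\Ups_r^k(T))$ by Lemma~\ref{lem.sizes}.
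\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.binary} and~\ref{thm.split}]
For the complete binary tree, Lemma~\ref{lem.binary} lets us apply Theorem~\ref{thm.general} with $K=16$.

For a split tree, take $\lambda$ from Lemma~\ref{lem.split} and let $\mathcal{E}_n$ be the event that $W_\lambda(T_n)\le n^2\ln\ln n$. It holds whp by Markov's inequality. On $\mathcal{E}_n$, Theorem~\ref{thm.general} applies with $K=\ln\ln n$, and $K^{r/2}/\ln n\to0$ for every fixed $r$.
\end{proof}

\begin{rem}\label{rem.nodes}
Let $\widetilde\Ups$ be the sum~\eqref{eq.upsilon}, still taken over $r$-tuples of balls, but with $c$ and $d$ counting nodes. Under~\eqref{eq.hyp},
\begin{equation}\label{eq.nodes}
\Ups_r^k(T)=s_0^{1+r(k-2)}\,\widetilde\Ups+O(K\sigma^r/\ln n).
\end{equation}
So Theorem~\ref{thm.split} holds for $\widetilde\Ups$ too, with the constant $s_0^{1+r(k-2)}D_{\alpha,r}$. When $s_0=1$ the two conventions give the same statement.

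To prove~\eqref{eq.nodes}, note as in~\eqref{eq.powersum} that $\widetilde\Ups=\sum_x\tilde y_x^r$, where $x$ runs over the nodes and $\tilde y_x$ is the sum of $\binom{d(u)/s_0}{k-2}$ over the balls $u$ in the subtree rooted at $x$. If $x$ holds $v$, then fewer than $s$ of these balls fail to satisfy $u\ge v$. Hence $y_v$ and $s_0^{k-2}\tilde y_x$ are both $O(n_vh^{k-2})$ and differ by $O((n_v+h)h^{k-3})$. Their $r$-th powers thus differ by $O(n_v^{r-1}(n_v+h)h^{r(k-2)-1})$. These errors sum over $v$ to $O(K\sigma^r/\ln n)$, because $\sum_vn_v^2\le Kn^2$ and $\sum_vn_v\le n(h+1)$. Every internal node holds $s_0$ balls, and the leaves contribute only $O(nh^{r(k-2)})$ to either sum, so~\eqref{eq.nodes} follows.
\end{rem}

\end{document}
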